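\documentclass{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pf}{\noindent\textit{Proof}: }
\newcommand{\done}{\hfill$\blacksquare$}

\title{\LARGE\bf Perfectly Private Average Consensus on Unbounded Real States, with the Optimal Rate over One-Bit Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang's state-decomposition algorithm computes the exact average of arbitrary real initial values. If a node has one trustworthy neighbor, every initial value of that node is consistent with what an adversary observes. We strengthen consistency to equality in distribution. For all colluding nodes and eavesdroppers at once, the distribution of the adversary's observations depends only on the sums of the initial values over the components of the unobserved part of the network. Whenever there are two or more components, every algorithm must disclose these sums. Earlier perfectly private consensus algorithms need a known bound on the initial values and a known network size. Ours needs neither, and it keeps the convergence factor of the conventional iteration. We then show that perfect privacy and exact convergence remain possible when each link carries one bit per round in each direction. In this setting the best achievable error after $k$ rounds is $2^{-2\sigma k/(\sigma+1)+o(k)}$, where $\sigma$ is the strength of the graph. A single algorithm for anonymous nodes attains this almost surely on every connected graph.
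\end{abstract}

\section{Introduction}

In average consensus, the nodes of a network compute the mean of their initial values by talking to their neighbors. The conventional iteration sends these values in the clear. A privacy-preserving algorithm should deliver the same mean while disclosing as little else as possible.

One line of work perturbs the exchanged states. Differentially private algorithms do so at the cost of an error in the limit \cite{nozari}, and correlated noise can remove that error \cite{mo}. Wang \cite{wang} instead splits each state into two sub-states and randomizes the first coupling weights. His main theorem states that, if a node has a neighbor that does not collude with the adversary, any initial value of that node can be explained by some choice of the hidden variables. It does not say that the explanations are equally likely, and Section~\ref{sec:compare} shows that they cannot all be made so. Other exact algorithms come with bounds on the leaked information, which decrease as the noise variance grows \cite{gkc17,li,fer}.

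A second line of work removes the leakage entirely by adding uniform masks in a compact group, following Chor and Kushilevitz \cite{ck}. The result closest to ours is that of Gupta, Katz and Chopra \cite{gkc19}, who obtain perfect privacy on general graphs by masking modulo one. They need the number of nodes and a bound on the initial values to be known, and their messages are real numbers. Masks on the torus have also been used in federated learning \cite{torus}. Private algorithms with finite messages, such as \cite{gkc18,rikos}, take integer initial values. Neither restriction is trivial to remove. No terminating protocol with finite messages adds arbitrary integers privately \cite{cgk}, and rounding real values before a secure summation leaks more than their sum.

The communication cost of secure summation has been studied over finite fields. On the complete graph with $M$ nodes, Sun \cite{sun} recently showed that $\binom M2+M-1$ transmitted symbols per symbol of the sum are necessary and sufficient when every node must learn the sum and any $M-2$ nodes may collude. Zhou and Sun \cite{zs} study summation without privacy by time sharing among spanning trees.

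In this paper we obtain perfect privacy for arbitrary real initial values. Our first algorithm represents each state by two masked sub-states with incommensurable periods. It converges to the exact average without knowledge of the network size (Theorem~\ref{th:conv}), and it discloses only certain partial sums (Theorem~\ref{th:priv}). No algorithm can hide these sums (Theorem~\ref{th:nec}). Our second algorithm uses one-bit links and a quantizer whose errors leak nothing. Its convergence exponent is optimal among perfectly private algorithms on every graph (Theorem~\ref{th:rate}). There is no conflict with \cite{cgk}, since the first algorithm sends real numbers and the second never terminates.

\section{Background}

\subsection{Average Consensus}

The network is a connected, simple, undirected graph $G=(V,E)$ with $M\ge2$ nodes and maximum degree $\Delta$. Node $i$ has neighbor set $N_i$ and initial value $x_i\in\R$. We write $S=\sum_ix_i$ and $\bar x=S/M$. The conventional iteration is
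\begin{equation}\label{eq:iter}
x_i[k+1]=x_i[k]+\varepsilon\sum_{j\in N_i}a_{ij}[k]\,(x_j[k]-x_i[k]).
\end{equation}

\begin{assumption}\label{as}
The weights are fixed sequences, possibly public, with $0<\eta\le a_{ij}[k]=a_{ji}[k]\le1$ on every link, and $0<\varepsilon<1/\Delta$.
\end{assumption}

The nonzero eigenvalues of the weighted Laplacian then lie in $[\eta\lambda_2,2\Delta]$, where $\lambda_2>0$ is the algebraic connectivity of $G$. So each step of \eqref{eq:iter} preserves the mean and contracts the Euclidean norm of the deviation from it by a uniform factor. We let $\rho<1$ be any such factor.

Our lower bounds concern arbitrary algorithms. These run in synchronous rounds. Each node has private randomness, independent of the initial values and of the other nodes' randomness. Its message on each link, and its output $\hat x_i[k]$, are measurable functions of its initial value, its randomness and the messages it has received. Logarithms are to base two.

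\subsection{Attack Model}

An \emph{adversary} consists of a set $C$ of colluding honest-but-curious nodes together with an eavesdropper on a set of links. Either set may be empty. A link is \emph{observed} if it is tapped or has an endpoint in $C$, and \emph{hidden} otherwise. The adversary's \emph{view} comprises the initial values and randomness of the nodes in $C$, and all messages ever sent on observed links. It knows $G$ and has unlimited computing power.

The \emph{blocks} of the adversary are the connected components of the graph with node set $V$ and the hidden links as edges. Each node of $C$ is a block by itself. The \emph{block sums} of $x$ are the numbers $\sum_{i\in B}x_i$, one for each block $B$.

\section{Privacy-Preserving Approach}\label{sec:analog}

Masking modulo one, as in \cite{gkc19}, destroys the integer part of $S$. We recover it, together with the effect of the unknown $M$, from a second sub-state with an incommensurable period. Resolving such an ambiguity with several periods is familiar from robust Chinese remaindering \cite{crt}.

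\emph{Decomposition Mechanism:} At $k=0$, node $i$ sends each neighbor $j$ an independent uniform element $r_{ij}$ of $(\R/\Z)^2$ and computes
\begin{equation}\label{eq:mask}
y_i=(x_i,\sqrt2\,x_i)+\sum_{j\in N_i}(r_{ji}-r_{ij})\pmod 1.
\end{equation}
The sub-states $x_i^\alpha[1],x_i^\beta[1]\in[0,1)$ are the two coordinates of $y_i$. For $k\ge1$, each sub-state follows \eqref{eq:iter} separately.

\emph{Recovery Mechanism:} Let $\tau_k=e^{-\sqrt k}$. Node $i$ considers the integer triples $(\ell,u,v)$ with $\ell\ge1$ and
\begin{equation}\label{eq:test}
\Big|x_i^\beta[k]-\sqrt2\,x_i^\alpha[k]-\frac{\sqrt2\,u-v}{\ell}\Big|\le\tau_k .
\end{equation}
Such triples exist, since the rationals are dense. It picks one that minimizes $\max(\ell,|u|)$ and outputs $\hat x_i[k]=x_i^\alpha[k]+u/\ell$.

\begin{theorem}\label{th:conv}
Under Assumption~\ref{as}, for every $x\in\R^M$ and every outcome of the masks,
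\[
|\hat x_i[k]-\bar x|\le\tfrac12\sqrt M\,\rho^{k-1}\qquad(i\in V,\ k\ge k_0),
\]
where $k_0=O\big((1-\rho)^{-2}+\log^2(M+|S|)\big)$.
\end{theorem}

\pf Let $\bar\alpha$ and $\bar\beta$ be the means of the two sub-states. The masks cancel in the sum of \eqref{eq:mask}, so
\[
u_0=S-M\bar\alpha,\qquad v_0=\sqrt2\,S-M\bar\beta
\]
are integers. They satisfy $\bar x=\bar\alpha+u_0/M$ and $\bar\beta-\sqrt2\,\bar\alpha=(\sqrt2\,u_0-v_0)/M$. Put $h=M+|S|$, so that $\max(M,|u_0|)\le h$.

The sub-states start in $[0,1)$, so at time $k$ each is within $\frac12\sqrt M\rho^{k-1}$ of its mean. For $k\ge k_0$, with $k_0$ of the stated order,
\[
2\sqrt M\rho^{k-1}\le\tau_k<1/(16h^4).
\]
By the first inequality, $(M,u_0,v_0)$ satisfies \eqref{eq:test}. The chosen triple therefore has $\max(\ell,|u|)\le h$. Set $a=uM-u_0\ell$ and $b=vM-v_0\ell$. Then $|a|\le2h^2$, and subtracting the two instances of \eqref{eq:test} gives
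\[
|\sqrt2\,a-b|\le2\tau_k\ell M<1/(8h^2).
\]
If $a\neq0$, then $|\sqrt2\,a+b|\le2\sqrt2|a|+1\le8h^2$, and hence $0<|2a^2-b^2|<1$. This is impossible for integers. So $u/\ell=u_0/M$, and $\hat x_i[k]-\bar x=x_i^\alpha[k]-\bar\alpha$. \done

\begin{remark}
One scalar per round suffices after the masks are exchanged. Update $x^\beta$ when $k$ is a perfect square, update $x^\alpha$ otherwise, and take $\tau_k=1/k$. Both errors are $o(\tau_k)$, so the same proof gives an error $O(\rho^{k-\sqrt k})$.
\end{remark}

We now turn to privacy.

\begin{definition}\label{def}
An algorithm is \emph{perfectly private} if, for every adversary and all $x,x'\in\R^M$ with the same block sums, the view has the same distribution under $x$ and under $x'$.
\end{definition}

The next lemma is the masking argument of \cite{ck,gkc19}, in a form that we also use in Section~\ref{sec:bits}. Let $\Gamma$ be $(\R/\Z)^2$ or $\Z_m$, and orient the links arbitrarily. For $f\in\Gamma^E$, let $(\partial f)_i$ be the sum of $f$ over the links entering $i$ minus its sum over the links leaving $i$.

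\begin{lemma}\label{lem:flow}
Fix $U\subsetneq V$. For $q\in\Gamma^V$, let $f$ be uniform on the coset
\[
F_q=\{f\in\Gamma^E:\ q_i+(\partial f)_i=0\text{ for all }i\in U\},
\]
and let $y=q+\partial f$. The joint distribution of $y$ and of the values of $f$ on observed links depends only on the block sums of $q$.
\end{lemma}

\pf Suppose $q$ and $q'$ have the same block sums. Choose a spanning tree of hidden links in each block. Solving from the leaves inward gives $g\in\Gamma^E$, supported on these trees, with $\partial g=q-q'$. The translation $f\mapsto f+g$ carries the uniform distribution on $F_q$ to that on $F_{q'}$. It changes neither $y$ nor the values on observed links. \done

\begin{theorem}\label{th:priv}
The algorithm above is perfectly private. This remains true if all messages sent after $k=0$ are made public.
\end{theorem}

\pf Let $q_i=(x_i,\sqrt2\,x_i)\bmod1$. For a link $e$ oriented from $i$ to $j$, put $f_e=r_{ij}-r_{ji}$ and $r_e=r_{ij}$. The variables $f_e,r_e$ $(e\in E)$ are independent and uniform, and \eqref{eq:mask} reads $y=q+\partial f$. All later messages are functions of $y$. So the view is a function of $(x_i)_{i\in C}$, of $y$, and of the pairs $(f_e,r_e)$ on observed links. The values $x_i$ with $i\in C$ are block sums, and the block sums of $x$ determine those of $q$. Apply Lemma~\ref{lem:flow} with $U=\emptyset$. \done

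\begin{remark}
Theorem~\ref{th:priv} strengthens both privacy theorems of \cite{wang}. As there, let node $j$ have a non-colluding neighbor $j'$ whose exchange with $j$ at $k=0$ is not overheard. Adding any constant to $x_j$ and subtracting it from $x_{j'}$ leaves the distribution of the view unchanged. Hence, for any estimator of $x_j$ and any error tolerance, the infimum over $x$ of the success probability is zero.
\end{remark}

We next show that the block sums cannot be protected, using a partition argument of the kind in \cite{ck,sun}. Let $\mathcal P$ be a partition of $V$ into at least two parts, and let $E_{\mathcal P}$ be the set of links between different parts. Take the initial values to be random and independent across parts. For $A\in\mathcal P$, let $Z_A$ collect the initial values and randomness in $A$, and let $S_A=\sum_{i\in A}x_i$. Let $T$ list, in time order, the messages on $E_{\mathcal P}$ on which the outputs at time $k$ can depend.

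\begin{lemma}\label{lem:cut}
For any algorithm the following hold.

(a) Each message of $T$ is a function of the preceding ones and of $Z_B$, where $B$ is the sender's part. Given any initial segment of $T$, the variables $Z_A$ are independent.

(b) Suppose $\Pr(|M\hat x_i[k]-S|>\gamma)\le\delta$ for all $i$. Then for each $A$ there is an estimate $\hat S_A$, computed from $T$ and independent randomness, with $\Pr(|\hat S_A-S_A|>2\gamma)\le2\delta$.
\end{lemma}

\pf Everything computed inside $B$ is a function of $Z_B$ and of the messages that have entered $B$. Conditioning a product distribution on a function of one factor leaves a product distribution, so (a) follows by induction.

For (b), draw a fresh copy $\hat Z_A$ from the conditional distribution of $Z_A$ given $T$, and let $\hat S_A$ be the sum of its initial values. By (a), replacing $Z_A$ with $\hat Z_A$ preserves the joint distribution of $T$ and $(Z_B)_{B\in\mathcal P}$. The output of a node $i\notin A$ is a function of $T$ and $(Z_B)_{B\ne A}$. So with probability at least $1-2\delta$, the number $M\hat x_i[k]$ is within $\gamma$ of both $S$ and $S-S_A+\hat S_A$. \done

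\begin{theorem}\label{th:nec}
Consider any algorithm whose outputs converge in probability to $\bar x$ for every $x$, and any adversary with at least two blocks. If $x$ and $x'$ differ in some block sum, the two distributions of the view are mutually singular.
\end{theorem}

\pf Let the sums over the block $B$ differ by more than $4\gamma>0$, and take $\mathcal P=\{B,V\setminus B\}$. All links of $E_{\mathcal P}$ are observed. Let each part independently take its initial values from $x$ or from $x'$, with equal probability. Lemma~\ref{lem:cut}(b) applies with $\delta\to0$ as $k\to\infty$. Each of $x$ and $x'$ occurs with probability at least $1/4$, so under either one $\hat S_B$ errs by more than $2\gamma$ with probability at most $8\delta$. The view thus distinguishes $x$ from $x'$ with arbitrarily small error. \done

\section{The Optimal Rate over One-Bit Links}\label{sec:bits}

A \emph{one-bit algorithm} sends one bit per round in each direction on each link. It has \emph{exponent} $R$ if, for every $x\in\R^M$, almost surely
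\[
\max_i|\hat x_i[k]-\bar x|\le2^{-Rk+o(k)}.
\]
Define the strength of $G$ and the number $R^*$ by
\[
\sigma=\min_{|\mathcal P|\ge2}\frac{|E_{\mathcal P}|}{|\mathcal P|-1},\qquad R^*=\frac{2\sigma}{\sigma+1}\in[1,2).
\]

\begin{theorem}\label{th:rate}
(a) There is a single one-bit algorithm that is perfectly private and has exponent $R^*$ on every connected graph. It uses no identifiers and no prior knowledge of $G$, $M$ or the range of the initial values.

(b) No perfectly private one-bit algorithm has an exponent larger than $R^*$, even if it is designed for $G$.
\end{theorem}

\subsection{A Quantizer That Leaks Nothing}

Rounding $(0,1)$ and $(\frac12,\frac12)$ to integers, deterministically or by independent unbiased coins, gives sums with different distributions. We avoid this with a band-limited quantizer, in the spirit of Widrow's quantization theorem \cite{widrow}. Write $\chi(u)=\exp(2\pi\sqrt{-1}\,u)$, and let $\|u\|$ be the distance from $u$ to $\Z$. For even $m$, the scaled Fej\'er kernel is
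\[
K_m(u)=\frac1m\sum_{|l|<m/2}\Big(1-\frac{2|l|}m\Big)\chi(lu)
=\frac{2\sin^2(\pi mu/2)}{m^2\sin^2(\pi u)}.
\]

\emph{Quantization Mechanism:} Given $m$ and a multiplier $\lambda>0$, each node independently draws $q_i\in\Z_m$ with $\Pr(q_i=j)=K_m(\lambda x_i-j/m)$.

\begin{lemma}\label{lem:quant}
These are probability distributions. For every $B\subseteq V$, the distribution of $\sum_{i\in B}q_i\bmod m$ depends on $x$ only through $\sum_{i\in B}x_i$. Moreover, $\Pr(\|q_i/m-\lambda x_i\|\ge a/m)\le2/a$ for all $a>0$.
\end{lemma}

\pf The kernel is nonnegative. For $-m/2<l\le m/2$, orthogonality of characters gives
\[
\sum_{j\in\Z_m}K_m(\lambda x_i-j/m)\,\chi(lj/m)=\Big(1-\frac{2|l|}m\Big)\chi(l\lambda x_i),
\]
because no other frequency of $K_m$ is congruent to $l$ modulo $m$. The case $l=0$ is the normalization. The $l$th Fourier coefficient of the distribution of the sum is therefore $(1-2|l|/m)^{|B|}\chi(l\lambda\sum_{i\in B}x_i)$, which proves the second claim. Finally, $K_m(u)\le1/(2m^2\|u\|^2)$. For $a\ge1$ the tail probability is thus at most $\sum_{r\ge0}(a+r)^{-2}\le2/a$, and for $a<1$ the bound is trivial. \done

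\subsection{The Algorithm}

Time is divided into epochs $t=1,2,\dots$. Epoch $t$ has a discovery stage of $O(t^4)$ rounds, followed by a data stage of $t^6$ rounds. We first describe the data stage as if the nodes had distinct labels and knew the labelled graph.

\emph{Summation Mechanism:} An \emph{instance} is specified by a multiplier $\lambda$ and a rooted spanning tree. It uses $m=4^t$ and fresh randomness, and follows the pattern of \cite{ck}.
\begin{enumerate}
\item Each node draws $q_i$ by the Quantization Mechanism.
\item Each non-tree link $e$ is oriented toward its larger label. Its endpoints exchange $t$ uniform bits each, and these $2t$ bits form $f_e\in\Z_m$.
\item Tree links are oriented toward the root. After hearing from its children, each non-root node $i$ sends its parent the value $f_e$ that makes $q_i+(\partial f)_i=0$.
\item The root $i$ computes $y_i=q_i+(\partial f)_i$, which equals $\sum_jq_j$. This value is relayed down the tree, and every node stores $z=y_i/m\in\R/\Z$.
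\end{enumerate}

Put $d_t=2t-\sqrt t$ and
\[
n_t=\max\{0,\lfloor R^*t^5/2\rfloor-t\},\qquad s_t=\sum_{u<t}n_ud_u .
\]
Epoch $t$ contains one \emph{coarse} instance, with $\lambda=2^{-t}$, and $n_t$ \emph{fine} instances. The $j$th fine instance has $\log\lambda=s_t+(j-1)d_t$.

To schedule them we use the theorem of Nash-Williams and Tutte \cite{nw,tutte}: a multigraph has $L$ edge-disjoint spanning trees if and only if every partition $\mathcal P$ has at least $L(|\mathcal P|-1)$ crossing edges. Write $\sigma=L/c$ in lowest terms, and apply this theorem to $G$ with each link repeated $c$ times. We obtain $L$ spanning trees of $G$ such that each link lies in at most $c$ of them. The trees and their roots are chosen by a fixed rule.

Group the instances into batches of at most $L$, one for each tree. Divide the data stage into slots of $t(L+c)=2tL/R^*$ rounds. For batch $g$, step 2 takes place in slot $g$. A node at depth $d$ sends to its parent in slot $g+M-d$ and to its children in slot $g+M+d$. In one slot and one direction, a link carries at most $2t$ bits for each tree that contains it and $t$ bits for each other tree. This totals at most $t(L+c)$ bits, so the messages fit. Unused rounds carry zeros. The schedule lasts at most
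\[
\Big(\Big\lceil\frac{n_t+1}L\Big\rceil+2M\Big)\frac{2tL}{R^*}\le t^6-\frac{2t^2}{R^*}+O(t)
\]
rounds, which is less than $t^6$ for large $t$.

\emph{Discovery Mechanism:} At the start of epoch $t$, each node draws a uniform $t$-bit label and tells its neighbors. It lists the unordered pairs formed by its label and each neighbor's label. Then, $t$ times, it sends its list to its neighbors and merges the lists it receives. Lists are truncated to $t^2$ pairs and padded to a fixed length. Finally it announces its list once more. The graph formed by these pairs is its \emph{map}.

A node is \emph{active} in the epoch if all of the following hold:
\begin{itemize}
\item its map is a connected simple graph containing its label;
\item every neighbor announced the same map;
\item its neighbors' labels are distinct, and are exactly the neighbors of its label in the map;
\item the schedule computed from the map fits in $t^6$ rounds.
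\end{itemize}
An active node computes all parameters from its map and plays the vertex that bears its label. An inactive node sends fresh uniform bits on all its links throughout the data stage. This last rule preserves privacy when the maps are wrong.

\emph{Refinement Mechanism:} At the end of epoch $t$, a node sets $\hat S=2^tz$, where $z\in[-\frac12,\frac12)$ represents the result of the coarse instance. It then goes through the fine instances of epochs $\lceil t^{1/8}\rceil,\dots,t$ in order. For each one, it replaces $\hat S$ by the nearest point of $(z+\Z)/\lambda$. It outputs $\hat S/M$, with $M$ read from its map, until the next epoch ends. If any of these data are missing, it outputs $0$.

\subsection{Proof of Theorem~\ref{th:rate}(a)}

\emph{Convergence.} Call epoch $t$ \emph{good} if all nodes are active with the true map and every instance satisfies
\begin{equation}\label{eq:good}
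\|z-\lambda S\|\le2^{-d_t}/4 .
\end{equation}
For large $t$, the first requirement holds whenever the labels are distinct, which fails with probability at most $M^22^{-t}$. Given distinct labels, Lemma~\ref{lem:quant} with $a=2^{\sqrt t}/(4M)$ shows that an instance violates \eqref{eq:good} with probability at most $8M^22^{-\sqrt t}$. There are $O(t^5)$ instances. By the Borel--Cantelli lemma, almost surely all but finitely many epochs are good.

Take $t$ so large that $|S|\le2^t/4$ and all epochs from $t_0=\lceil t^{1/8}\rceil$ onward are good. The coarse instance gives $|\hat S-S|\le2^{-t+\sqrt t}/4$. The first fine instance used has $\log\lambda=s_{t_0}=O(t^{7/8})$, so for large $t$ we have $|\hat S-S|\le1/(4\lambda)$ just before it is used.

Suppose this inequality holds before a fine instance of epoch $u$. By \eqref{eq:good}, some point of $(z+\Z)/\lambda$ lies within $2^{-d_u}/(4\lambda)$ of $S$. That point is at distance less than $1/(2\lambda)$ from $\hat S$, so it is the one selected. The next multiplier is $2^{d_u}\lambda$, so the inequality persists. At the end, $|\hat S-S|\le2^{-s_{t+1}}$.

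Now $s_{t+1}=(1+o(1))R^*t^7/7$, and this output is in force at times $k=(1+o(1))t^7/7$. The exponent is therefore $R^*$.

\emph{Privacy.} Condition on all labels. They are independent of $x$, and they determine the discovery messages, the maps and the active nodes. Fix an epoch, a map, and an instance in the schedule of that map. Call a node a \emph{participant} if it is active with this map. Every neighbor of a participant is either a participant or inactive. For the analysis, let every node draw $q_i$ with the parameters of this instance. Only participants use it.

Each link at a participant has an orientation and a value $f_e$, as sent or read by that participant. If both endpoints are participants, they agree on these. Give every other link an arbitrary orientation and an independent uniform value. Let $U$ be the set of participants that do not play the root.

Each $i\in U$ has exactly one parent link, whose value is fixed by $q_i+(\partial f)_i=0$. All other values are uniform and independent of each other and of $q$, because inactive nodes send uniform bits. The depth of the label decreases along parent links between participants. Hence $U\ne V$, and the equations determine the values on parent links uniquely from the others. So, given $q$, the vector $f$ is uniform on $F_q$.

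Each message of step 4 is a copy either of some coordinate of $y=q+\partial f$ or of fresh bits from an inactive node. The contribution of this instance to the view therefore consists of the draws $q_i$ for $i\in C$, with the randomness behind them, and a function of $y$, the observed values of $f$ and independent bits. By Lemma~\ref{lem:flow}, its distribution given $q$ depends only on the block sums of $q$. These sums are independent, and by Lemma~\ref{lem:quant} their distributions depend only on the block sums of $x$.

Different instances, maps and epochs use independent randomness. The rest of the view consists of $(x_i)_{i\in C}$ and bits that do not depend on $x$. So the distribution of the whole view depends only on the block sums of $x$. \done

\subsection{Proof of Theorem~\ref{th:rate}(b)}

Let a perfectly private one-bit algorithm have an exponent larger than $R>0$. Fix a partition $\mathcal P$ with $p\ge2$ parts, and use the notation of Lemma~\ref{lem:cut}, so that $T$ consists of $2k|E_{\mathcal P}|$ bits. Let the $x_i$ be independent and uniform on $[0,1]$. Put $n=\lfloor Rk\rfloor$ and $Q=\lfloor2^nS\rfloor$. The density of $S$ is at most one, so $H(Q)\ge n$. By dominated convergence, Lemma~\ref{lem:cut}(b) applies with $\gamma=2^{-n}$ and $\delta=o(1)$.

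We use Fano's inequality in the following form. If an integer variable with $O(2^n)$ possible values is within $O(1)$ of an estimate with probability $1-o(1)$, then its entropy given the data behind the estimate is $o(k)$. Let $Y_A$ consist of $Z_A$ and the bits of $T$ received by $A$. Using the outputs in $A$, and then the estimate $\sum_A\hat S_A$, we get
\begin{equation}\label{eq:fano}
H(Q\mid Y_A)=o(k),\qquad I(Q;T)\ge n-o(k).
\end{equation}

\emph{Step 1: every part must learn the sum.} Consider a bit $b$ of $T$ sent from part $B$ to part $A$. Let $T'$ be the preceding bits, and let $Y_A'$ consist of $Z_A$ and the preceding bits received by $A$. For $D\in\mathcal P$ put $J_D=I(Q;b\mid T',Z_D)$. By Lemma~\ref{lem:cut}(a), $b$ and $Z_D$ are independent given $T'$ whenever $D\ne B$. It follows that
\begin{align*}
1&\ge I(Q;b\mid Y_A')+H(b\mid Y_A',Q)\\
&\ge I(Q;b\mid Y_A')+H(b\mid T',Z_A,Q)\\
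&=I(Q;b\mid Y_A')+H(b\mid T')-J_A .
\end{align*}
It also follows that $J_D=I(Q,Z_D;b\mid T')\ge I(Q;b\mid T')$ for each of the $p-2$ parts other than $A$ and $B$. Since $J_B\ge0$,
\[
J_A\le\sum_DJ_D-(p-2)\,I(Q;b\mid T').
\]
Substitute this bound and sum over all bits with the chain rule. The terms $I(Q;b\mid Y_A')$ add up to $\sum_A[H(Q\mid Z_A)-H(Q\mid Y_A)]$. The terms $\sum_DJ_D$ add up to $\sum_DI(Q;T\mid Z_D)\le\sum_DH(Q\mid Z_D)$. With \eqref{eq:fano} this gives
\begin{align}
2k|E_{\mathcal P}|&\ge H(T)+(p-2)I(Q;T)-o(k)\notag\\
&\ge H(T\mid Q)+(p-1)n-o(k).\label{eq:step1}
\end{align}

\emph{Step 2: every link must carry a secret.} Fix $e=\{i,j\}\in E_{\mathcal P}$ and let $A$ be the part containing $i$. Split $T$ into the bits $T_e$ on $e$ and the remaining bits $T_{-e}$. Put
\[
W=\big(x_i+x_j,\ (x_l)_{l\ne i,j}\big),\qquad Q_i=\lfloor2^nx_i\rfloor .
\]
Then $W$ lists the block sums of the eavesdropper who taps every link but $e$. By perfect privacy,
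\[
H(Q_i\mid T_{-e},W)=H(Q_i\mid W)\ge n-1,
\]
where we used $I(x_i;x_i+x_j)\le1$. On the other hand, $j\notin A$, so $W$ determines $S_A-x_i$. Lemma~\ref{lem:cut}(b) and Fano's inequality give $H(Q_i\mid T,W)=o(k)$. Since $W$ determines $Q$,
\[
H(T_e\mid T_{-e},Q)\ge I(Q_i;T_e\mid T_{-e},W)\ge n-o(k).
\]
By the chain rule,
\[
H(T\mid Q)\ge\sum_{e\in E_{\mathcal P}}H(T_e\mid T_{-e},Q)\ge|E_{\mathcal P}|\,n-o(k).
\]

Combining this with \eqref{eq:step1} yields
\begin{equation}\label{eq:count}
2k|E_{\mathcal P}|\ge(|E_{\mathcal P}|+p-1)\,n-o(k).
\end{equation}
Divide by $k$, let $k\to\infty$, and take a partition attaining $\sigma$. We obtain $R\le2\sigma/(\sigma+1)$. \done

\begin{remark}
For the partition of a complete graph into single nodes, the coefficient of $n$ in \eqref{eq:count} is Sun's finite-field count \cite{sun}. Step 2 adapts the argument used there and in \cite{ck}.
\end{remark}

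\section{Comparison with Existing Results}\label{sec:compare}

We first show that Theorem~\ref{th:priv} is out of reach for the dynamics of \cite{wang}, however they are randomized. As in that paper, a node's view includes the weights of its links.

\begin{proposition}
Run the algorithm of \cite{wang} on a triangle, with any distribution of the initial sub-states and of the admissible weights. Let $\delta$ be the supremum of the total variation distance between two views of a single curious node, over initial vectors with the same block sums for that node. Then $\delta\ge1/3$.
\end{proposition}

\pf Let $x_i^\alpha$ here denote the visible sub-state of \cite{wang}, and put
\[
\Phi_{ij}=\frac\varepsilon2\sum_{k\ge0}a_{ij}[k]\,(x_i^\alpha[k]-x_j^\alpha[k]).
\]
The series converges because the sub-states converge geometrically, and both $i$ and $j$ can compute it. The mean of the two sub-states of node 1 moves from $x_1$ to $\bar x$, so $\Phi_{12}+\Phi_{13}=x_1-\bar x$.

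Let $x^0=(0,0,0)$, $x^1=(t,0,-t)$ and $x^2=(0,t,-t)$. The block sums agree for $x^0,x^1$ at node 2, for $x^0,x^2$ at node 1, and for $x^2,x^1$ at node 3. So between $x^0$ and $x^1$ the distribution of $\Phi_{12}$ changes by at most $\delta$, and that of $\Phi_{13}$ by at most $2\delta$. Under $x^1$, one of these two variables is at least $t/2$. Hence
\[
1\le\Pr\nolimits_{x^0}(\Phi_{12}\ge t/2)+\Pr\nolimits_{x^0}(\Phi_{13}\ge t/2)+3\delta .
\]
Let $t\to\infty$. \done

Both of our algorithms have $\delta=0$. Compared with \cite{gkc19}, Theorems~\ref{th:conv} and~\ref{th:priv} remove the bound on the initial values and the knowledge of $M$. Theorem~\ref{th:rate} also removes the need for real-valued messages.

As an example, take the five-node network simulated in \cite{wang}, with links $12$, $23$, $35$, $15$ and $45$. A curious node 5 learns $x_4$ and $x_1+x_2+x_3$ under every convergent algorithm, and under ours it learns nothing else. The link $45$ is a bridge, so $\sigma=1$ and $R^*=1$. On the cycle with $M$ nodes $R^*=2M/(2M-1)$, and on the complete graph $R^*=2M/(M+2)$.

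\section{Conclusions}

Exact average consensus on arbitrary real values can be made perfectly private, disclosing only the block sums, without prior knowledge of the size of the network or of the values. With real-valued messages the convergence factor of the conventional iteration is retained. With one-bit links the optimal exponent is $2\sigma/(\sigma+1)$. The results concern passive adversaries and assume exact local arithmetic and sampling. Theorem~\ref{th:rate} is asymptotic: its $o(k)$ term depends on the graph, the initial values and the run, and we have not tried to minimize it.

\end{document}
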